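\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{section}{part}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bem}[1]{\textbf{#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\kbar}{\overline{\Bbbk}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\IN}{\mathsf{in}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\rank}{rank}
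\DeclareMathOperator{\mitosis}{mitosis}

\begin{document}

\title{Gr\"obner geometry of Schubert polynomials, one letter at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof, over any field, of the theorems of
Knutson and Miller on the Schubert determinantal ideal $I_w$ of a
permutation~$w$:
\begin{itemize}
\item $I_w$ is prime, and its defining minors are a Gr\"obner basis for
every antidiagonal term order;
\item the initial complex is shellable, and its facets are complementary
to the reduced pipe dreams for~$w$, which mitosis lists without repetition;
\item the $K$-polynomials and multidegrees are the ordinary and double
Grothendieck and Schubert polynomials.
\end{itemize}
The main step takes a polynomial whose initial term avoids the crosses of
a pipe dream for~$w$ and constructs a point of the matrix Schubert variety
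at which it does not vanish.  The construction treats one letter of a word
at a time, using only products of $2\times2$ matrices.
\end{abstract}

\maketitle

\part*{Introduction}

\noindent
Schubert and Grothendieck polynomials were introduced by Lascoux and
Sch\"utzenberger \cite{LS82a,LS82b} to represent the classes of Schubert
varieties in the cohomology and $K$-theory of the flag manifold.  Knutson
and Miller \cite{KM} showed that both polynomials for a permutation~$w$,
together with the pipe dreams that count the coefficients of the first,
can be read from a single ideal.  This is Fulton's ideal $I_w$
\cite{Ful}, generated by minors of a generic matrix.  At the center of
their work is the theorem that the antidiagonal terms of these minors,
which generate a monomial ideal~$J_w$, generate the whole initial ideal
of~$I_w$.  Our purpose is to prove this theorem and its companions by a
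direct argument.

Let $P_w$ be the prime ideal of polynomials vanishing on the double coset
$Bw^TB_+$, where $B$ and $B_+$ are the lower and upper triangular groups.
The Gr\"obner basis theorem and the primality of $I_w$ both follow from
the chain
\begin{equation}\label{eq:chain}
  J_w\ \subseteq\ \IN(I_w)\ \subseteq\ \IN(P_w)\ \subseteq\ J_w,
\end{equation}
in which only the last containment needs proof.  It says that a
polynomial~$f$ with initial term outside $J_w$ is nonzero at some point of
the double coset.  We construct such a point.  A counting argument shows
that the initial term of $f$ avoids the crosses of some reduced pipe dream
for~$w$.  We then choose the entries of a matrix box by box: at a cross we
solve one linear equation, and at an elbow we send the entry toward
infinity.

\subsection*{Example}
For $w=132$ the ideal $I_w$ is generated by $z_{11}z_{22}-z_{12}z_{21}$,
and the reduced pipe dreams are $\{(2,1)\}$ and $\{(1,2)\}$.  Order the
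four variables lexicographically by $z_{21}>z_{22}>z_{11}>z_{12}$, and
write a nonzero polynomial in them as $f=z_{21}^d\,g+\cdots$, displaying
the top power of~$z_{21}$.  If $\IN(f)$ avoids $z_{21}$, then $f=g$.
Choose the other three entries so that $z_{12}g\neq0$, and solve for
$z_{21}$ to make the matrix singular.  If instead $\IN(f)$ avoids
$z_{12}$, then $g$ takes a nonzero value at some point
$(z_{11},z_{12},z_{22})=(\alpha,0,\beta)$.  On the singular matrices
\[
  \begin{pmatrix}\alpha&\eps\alpha\beta\\ 1/\eps&\beta\end{pmatrix}
\]
the function $\eps^df$ is a polynomial in $\eps$ with that value as its
constant term.  In both cases $f$ is nonzero on some singular matrix.

\medskip
The proof in \cite{KM} obtains \eqref{eq:chain} by computing the
multidegrees of both sides, the monomial side through a long analysis of
standard monomials called Bruhat induction.  Several other proofs have
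appeared since.  Woo and Yong \cite{WY} compare Hilbert series, using the
Kostant--Kumar recursion in equivariant $K$-theory.  Marberg and Pawlowski
\cite{MP} use the transition recurrence and induction on strong Bruhat
order.  The shortest proof known to us is Knutson's \cite{Kn09}.  It
constructs a Frobenius splitting in characteristic~$p$, shows that it
splits the matrix Schubert varieties compatibly, and degenerates it, so as
to reduce the Gr\"obner basis theorem to the classical case of one rank
condition.  The proof here uses no splitting, no Hilbert series or
dimension count for \eqref{eq:chain}, and no prior result on determinantal
ideals or Schubert varieties.  The Hilbert series come afterward, from
primality and one identity between minors.

The closest earlier work is Knutson's degeneration of Schubert patches to
subword complexes \cite{Kn08}, recast in Bott--Samelson coordinates in
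\cite{Kn09}.  We take from there both the coordinates and the plan of
removing one letter at a time.  Letting a coordinate tend to infinity is
the idea behind geometric vertex decomposition \cite{KMY}, and the two
cases of our induction are akin to those in Deodhar's decomposition
\cite{Deo}.  The hard part of \cite{Kn08} is that each limit is reduced.
What we add is Theorem~\ref{t:point}, a statement about points alone,
together with the observation that it suffices.  Reducedness then comes
from the squarefree ideal at both ends of~\eqref{eq:chain}.

The other ingredients have precedents as well.
Corollary~\ref{c:dual} was given a direct proof by Jia and Miller
\cite{JM}.  We derive it from a form of the relation between longest common
subsequences and Demazure products developed by Tiskin \cite{Tis}.  The
shelling in Section~\ref{s:shell} is the vertex decomposition of
\cite{KM}, written out as an ordering.  Section~\ref{s:rows} refines the
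comparison in \cite{KM} of a minor with its row-exchanged copy, from
multidegrees to ideals.  The resulting isomorphism is of the kind used in
liaison theory \cite{GMN,KR}.  Section~\ref{s:parent} is in the spirit of
Miller's combinatorial proof of mitosis \cite{Mil}.

\subsection*{Organization}
Part~\ref{p:thms} gives the definitions and states
Theorems~\ref{t:A},~\ref{t:B}, and~\ref{t:C}, which are the three theorems
that \cite{KM} proves by Bruhat induction, with the same letters.
Part~\ref{p:app} deduces the pipe dream formula.  Part~\ref{p:proof}
contains the proofs and uses only the definitions from
Part~\ref{p:thms}.  The Gr\"obner basis theorem is proved in
Sections~\ref{s:point}--\ref{s:initial}.

\subsection*{Conventions}
The field $\kk$ is arbitrary, and points have coordinates in its algebraic
closure~$\kbar$.  Write $[n]=\{1,\dots,n\}$, and let $A_{q\times p}$ be
the northwest $q\times p$ submatrix of~$A$.  A permutation $w$ has length
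$\ell(w)$, and its matrix $w^T$ has ones at the positions $(i,w(i))$, so
that $(uv)^T=v^Tu^T$.  For $q,p\geq0$ set
\[
  r_w(q,p)=\#\{i\leq q\mid w(i)\leq p\}=\rank(w^T_{q\times p}).
\]
We regard $S_n$ as a subgroup of $S_{2n}$.  The transposition $s_i$
exchanges $i$ and $i+1$, and $w_0$ is the longest element of $S_n$.  The
groups $B$ and $B_+$ consist of the invertible lower and upper triangular
matrices of whatever size is in use.  For $b\in B$ and $b_+\in B_+$,
\begin{equation}\label{eq:corner}
  (bAb_+)_{q\times p}=b_{q\times q}\,A_{q\times p}\,(b_+)_{p\times p},
\end{equation}
so northwest ranks are constant on double cosets.

\part{The Gr\"obner geometry theorems}\label{p:thms}

\section{Schubert and Grothendieck polynomials}

Let $s_i$ act on functions of $\xx=x_1,\dots,x_n$ and $\yy=y_1,\dots,y_n$
by exchanging $x_i$ and $x_{i+1}$, and put
\[
  \partial_if=\frac{f-s_if}{x_i-x_{i+1}},\qquad
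  \ol\partial_if=\frac{x_{i+1}f-x_i\,s_if}{x_{i+1}-x_i}.
\]

\begin{defn}
The \bem{double Schubert} and \bem{double Grothendieck polynomials} are
determined by
\[
  \Sch_{w_0}=\prod_{i+j\leq n}(x_i-y_j),\qquad
  \GG_{w_0}=\prod_{i+j\leq n}(1-x_i/y_j),
\]
and the rules $\Sch_{ws_i}=\partial_i\Sch_w$ and
$\GG_{ws_i}=\ol\partial_i\GG_w$ for $\ell(ws_i)<\ell(w)$.  The ordinary
versions are $\Sch_w(\xx)=\Sch_w(\xx,\mathbf 0)$ and
$\GG_w(\xx)=\GG_w(\xx,\one)$.
\end{defn}

\section{Matrix Schubert varieties and their multidegrees}

Let $Z=(z_{ij})$ be an $n\times n$ matrix of variables, generating the
ring $\kk[\zz]$.

\begin{defn}
For $w\in S_n$, the \bem{matrix Schubert variety} $\ol X_w$ is the set of
$n\times n$ matrices $A$ with $\rank(A_{q\times p})\leq r_w(q,p)$ for all
$q,p\in[n]$.  The ideal $I_w\subseteq\kk[\zz]$ is generated by the minors
of size $1+r_w(q,p)$ in $Z_{q\times p}$, for all $q,p\in[n]$.
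\end{defn}

Grade $\kk[\zz]$ by $\ZZ^{2n}$, giving $z_{ij}$ the weight $x_i/y_j$, and
write $H$ for Hilbert series.  The \bem{$K$-polynomial} of $\kk[\zz]/I_w$
is
\[
  \KK_w(\xx,\yy)=H(\kk[\zz]/I_w)\prod_{i,j=1}^n(1-x_i/y_j).
\]
The \bem{multidegree} is the nonzero homogeneous part of least degree in
the power series $\KK_w(\one-\xx,\one-\yy)$.  For the $\ZZ^n$-grading, in
which $z_{ij}$ has weight $x_i$, the same definitions apply with
$\KK_w(\xx,\one)$ in place of $\KK_w(\xx,\yy)$.

\begin{theorem}\label{t:A}
The ideal $I_w$ is prime and equals the vanishing ideal $I(\ol X_w)$.  In
the $\ZZ^{2n}$-grading, $\kk[\zz]/I_w$ has $K$-polynomial $\GG_w(\xx,\yy)$
and multidegree $\Sch_w(\xx,\yy)$.  In the $\ZZ^n$-grading it has
$K$-polynomial $\GG_w(\xx)$ and multidegree $\Sch_w(\xx)$.
\end{theorem}

\section{Pipe dreams}

Let $Q=(a_1,\dots,a_m)$ be a word in the letters $1,\dots,N-1$.  For
$D=\{k_1<\dots<k_l\}\subseteq[m]$ put
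\[
  \pi(D)=s_{a_{k_1}}\cdots s_{a_{k_l}}\in S_N,
\]
and let $\mathcal R(Q,w)$ be the set of $D$ with $\pi(D)=w$ and
$|D|=\ell(w)$.

Number the boxes of the grid $[n]^2$ from $1$ to $n^2$, taking the rows
from top to bottom and each row from right to left.  Give the box $(i,j)$
the \bem{letter} $i+j-1$.  These letters form the \bem{square word}
$Q_\square$, with $N=2n$.

\begin{defn}
A \bem{pipe dream} is a subset $D\subseteq[n]^2$.  The \bem{reduced pipe
dreams} for $w\in S_n$ form the set $\RP(w)=\mathcal R(Q_\square,w)$.
\end{defn}

This agrees with the pictorial definition \cite{FK,BB,KM}.  Tile the boxes
of $D$ by crosses, and all other boxes of the quadrant by elbows joining
west to north and south to east.  Assign the level $i+j-1$ to the west and
north edges of box $(i,j)$, and the level $i+j$ to its other two edges.
Elbows preserve levels and crosses exchange them, so the tiling is a
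wiring diagram for the subword~$D$.  Thus the pipe entering row $i$ leaves
by column $\pi(D)(i)$.  As in any wiring diagram, the word is reduced
exactly when no two pipes cross twice, and then the pairs that cross are
the inversions.

Reduced words for $w\in S_n$ use only letters less than~$n$.  Hence every
$D\in\RP(w)$ lies in the staircase $D_0=\{(i,j)\mid i+j\leq n\}$.

\section{Gr\"obner geometry}

An \bem{antidiagonal} is a set of boxes none of which lies weakly
southeast of another.  We identify it with the product of its variables.
A term order is \bem{antidiagonal} if the initial term of each minor of
$Z$ is, up to sign, its antidiagonal.

\begin{defn}
The ideal $J_w$ is generated by the antidiagonals of size $1+r_w(q,p)$ in
$[q]\times[p]$, for all $q,p\in[n]$.  Its Stanley--Reisner complex $\LL_w$
consists of the subsets of $[n]^2$ containing none of these generators.
\end{defn}

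\begin{theorem}\label{t:B}
For every antidiagonal term order, $\IN(I_w)=J_w$; that is, the minors
defining $I_w$ are a Gr\"obner basis.  The facets of $\LL_w$ are the
complements in $[n]^2$ of the reduced pipe dreams for~$w$.  The complex
$\LL_w$ is shellable, and therefore Cohen--Macaulay.
\end{theorem}

\section{Mitosis}

For a pipe dream $D$ and a row $i<n$, let $\JJ_i(D)$ be the set of columns
$p$ such that $(i,1),\dots,(i,p)\in D$ and $(i+1,p)\notin D$.

\begin{defn}
For $p\in\JJ_i(D)$, form $D_p(i)$ from $D$ by deleting $(i,p)$ and moving
$(i,j)$ to $(i+1,j)$ for each $j<p$ in $\JJ_i(D)$.  Set
$\mitosis_i(D)=\{D_p(i)\mid p\in\JJ_i(D)\}$.
\end{defn}

\begin{theorem}\label{t:C}
If $\ell(ws_i)<\ell(w)$, then the sets $\mitosis_i(D)$ for $D\in\RP(w)$
are disjoint and have union $\RP(ws_i)$.  Consequently
$\RP(w)=\mitosis_{i_k}\cdots\mitosis_{i_1}(D_0)$ for every reduced
expression $w_0w=s_{i_1}\cdots s_{i_k}$.
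\end{theorem}

\part{An application}\label{p:app}

\section{The pipe dream formula}

As in \cite{KM}, Theorems~\ref{t:A} and~\ref{t:B} explain the formula of
\cite{BJS,FS,FK}.  We record the deduction to stress that this formula is
not an input to our proof.

\begin{cor}
$\Sch_w(\xx,\yy)=\sum_{D\in\RP(w)}\prod_{(i,j)\in D}(x_i-y_j)$.
\end{cor}

\begin{proof}
Sorting the monomials outside $J_w$ by support gives
\[
  \KK_w=\sum_{L\in\LL_w}\ \prod_{(i,j)\in L}\frac{x_i}{y_j}\
  \prod_{(i,j)\notin L}\Big(1-\frac{x_i}{y_j}\Big).
\]
After substituting $\one-\xx$ and $\one-\yy$, the summand for $L$ begins
with $\prod_{(i,j)\notin L}(x_i-y_j)$.  The terms of degree $\ell(w)$
therefore come exactly from the facets.
\end{proof}

\part{Induction on words}\label{p:proof}

\section{Overview}

Section~\ref{s:point} constructs points for an arbitrary word, and
Section~\ref{s:anti} relates antidiagonals to subwords of the square word.
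These two independent steps give \eqref{eq:chain} in
Section~\ref{s:initial}.  The next three sections treat shellability,
Hilbert series, and mitosis, and Section~\ref{s:end} assembles the
results.  We quote the following textbook facts.
\begin{enumerate}
\item[(F1)] If $u,w\in S_N$ satisfy $r_u(q,p)\leq r_w(q,p)$ for all
$q,p\in[N]$, then every reduced word for $u$ contains a reduced word for
$w$ as a subword.  This combines the rank and subword descriptions of
Bruhat order \cite[Theorems~2.1.5 and~2.2.2]{BjBr}.
\item[(F2)] The monomials outside $\IN(I)$ form a basis of $\kk[\zz]/I$
\cite[Theorem~15.3]{Eis}.  In particular, nested ideals with the same
initial ideal are equal, and a graded ideal has the same Hilbert series as
its initial ideal.
\item[(F3)] Pure shellable complexes are Cohen--Macaulay over every field
\cite[Theorem~5.1.13]{BH}.
\end{enumerate}

\section{Points on double cosets}\label{s:point}

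Let $M_a(t)$ be the $N\times N$ identity matrix with the block in rows and
columns $a,a+1$ replaced by
$\left(\begin{smallmatrix}t&1\\1&0\end{smallmatrix}\right)$.  For a word
$Q=(a_1,\dots,a_m)$ and a vector $c=(c_1,\dots,c_m)$, set
\[
  M_Q(c)=M_{a_m}(c_m)\cdots M_{a_1}(c_1).
\]
Below, ``block'' refers to the partition of $[N]$ into $\{a,a+1\}$ and
singletons.  The first lemma is the standard way of passing a triangular
matrix through Bott--Samelson coordinates.

\begin{lemma}\label{l:slide}
Let $c\in\kbar^m$, and let $h$ be upper unitriangular over $\kbar[\eps]$
with $h\equiv1\bmod\eps$.  Then $hM_Q(c)=M_Q(\tilde c)h'$, where
$\tilde c\in\kbar[\eps]^m$ satisfies $\tilde c\equiv c\bmod\eps$ and $h'$
has the same properties as~$h$.
\end{lemma}

\begin{proof}
It is enough to pass $h$ through one factor $M_a(t)$.  Put
$\eta=h_{a,a+1}$ and $h'=M_a(t+\eta)^{-1}hM_a(t)$, which has polynomial
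entries because $\det M_a=-1$.  This matrix is block upper triangular, and
its diagonal blocks are identity matrices since
\[
  \begin{pmatrix}1&\eta\\0&1\end{pmatrix}
  \begin{pmatrix}t&1\\1&0\end{pmatrix}
  =\begin{pmatrix}t+\eta&1\\1&0\end{pmatrix}.
\]
At $\eps=0$ we have $\eta=0$ and $h'=1$.
\end{proof}

\begin{thm}\label{t:point}
Order the monomials of $\kbar[z_1,\dots,z_m]$ lexicographically with
$z_m>\dots>z_1$.  Let $D\subseteq[m]$, and let $f\neq0$ be a polynomial
whose initial term involves no $z_k$ with $k\in D$.  Then some
$c\in\kbar^m$ satisfies
\[
  f(c)\neq0\qquad\text{and}\qquad M_Q(c)\in B\,\pi(D)^TB_+.
\]
\end{thm}

\begin{proof}
Use induction on $m$, the case $m=0$ being trivial.  Let $a=a_m$, let $Q'$
be $Q$ without its last letter, and let $u=\pi(D\minus\{m\})$.  Write
\[
  f=z_m^d\,g(z_1,\dots,z_{m-1})+(\text{terms of lower degree in }z_m)
\]
with $g\neq0$.  Since $\IN(f)=z_m^d\,\IN(g)$, induction provides
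$c'\in\kbar^{m-1}$ with $g(c')\neq0$ and $M_{Q'}(c')=b\,u^Tb_+$ for some
$b\in B$ and $b_+\in B_+$.

\emph{Suppose $m\in D$.}  Then $d=0$, so $f(c',t)\neq0$ for every~$t$.
The matrix $M_a(t)\,b\,s_a^T$ is block lower triangular, with $2\times2$
block
\[
  \begin{pmatrix}t&1\\1&0\end{pmatrix}
  \begin{pmatrix}\alpha&0\\\beta&\gamma\end{pmatrix}
  \begin{pmatrix}0&1\\1&0\end{pmatrix}
  =\begin{pmatrix}\gamma&t\alpha+\beta\\0&\alpha\end{pmatrix},
\]
where the middle factor is the block of~$b$.  For $t=-\beta/\alpha$ it
therefore lies in~$B$.  Hence
$M_Q(c',t)\in B\,s_a^Tu^TB_+=B\,\pi(D)^TB_+$.

\emph{Suppose $m\notin D$,} so that $u=\pi(D)$.  Let $h$ be the identity
matrix with $-\eps$ inserted at $(a,a+1)$, and write
$hM_{Q'}(c')=M_{Q'}(\tilde c)h'$ by Lemma~\ref{l:slide}.  For each nonzero
value of $\eps$ in $\kbar$, the matrix $M_a(1/\eps)h$ lies in $B$, because
\[
  \begin{pmatrix}1/\eps&1\\1&0\end{pmatrix}
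  \begin{pmatrix}1&-\eps\\0&1\end{pmatrix}
  =\begin{pmatrix}1/\eps&0\\1&-\eps\end{pmatrix}.
\]
Consequently
\[
  M_Q(\tilde c,1/\eps)=M_a(1/\eps)h\cdot M_{Q'}(c')\cdot(h')^{-1}
  \ \in\ B\,u^TB_+.
\]
Now $\eps^df(\tilde c,1/\eps)$ is a polynomial in $\eps$ with constant
term $g(c')\neq0$.  Take $c=(\tilde c,1/\eps)$ for any nonzero $\eps$ that
is not a root of it.
\end{proof}

\section{Antidiagonals and reduced pipe dreams}\label{s:anti}

The \bem{Demazure product} $\delta(D)\in S_{2n}$ of a pipe dream is
computed as follows.  Start with the identity in one-line notation, and
visit the boxes of the grid in order.  At a box of $D$ with letter $a$,
put the entries in positions $a$ and $a+1$ into decreasing order.  Each
actual exchange raises the length by one, so the boxes where exchanges
occur form a reduced word for $\delta(D)$ inside~$D$.  Likewise
$\delta(D)=w$ whenever $D\in\RP(w)$.

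\begin{prop}\label{p:longest}
For $q,p\in[n]$, the largest size of an antidiagonal in $[q]\times[p]$
disjoint from $D$ is $r_{\delta(D)}(q,p)$.
\end{prop}

\begin{proof}
Fix $p$.  As the permutation evolves, let $r(a)$ count the entries
$\leq p$ in its first $a$ positions, so that initially $r(a)=\min(a,p)$.
Sorting positions $a$ and $a+1$ changes only $r(a)$, and replaces it by
$\max(r(a-1),\,r(a+1)-1)$.  This is immediate in each of the cases where
none, one, or both of the two entries are $\leq p$.

Let $R(i,j)$ be the value of $r(i+j-1)$ just after box $(i,j)$ is visited.
For $i=0$ or $j=n+1$, let it be the initial value $\min(i+j-1,p)$.  When a
box $(i,j)$ with letter $a$ is reached, the most recent boxes with letters
$a-1$, $a$, $a+1$ are $(i-1,j)$, $(i-1,j+1)$, $(i,j+1)$.  If one of these
is off the grid, then its letter has not yet occurred.  Hence
\[
  R(i,j)=\begin{cases}
    R(i-1,j+1)&\text{if }(i,j)\notin D,\\
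    \max\big(R(i-1,j),\,R(i,j+1)-1\big)&\text{if }(i,j)\in D.
  \end{cases}
\]
In particular $R(i,j)=p$ for all $j>p$.  For $j\leq p+1$ put
$\lambda(i,j)=R(i,j)-(j-1)$.  Then $\lambda$ vanishes when $i=0$ or
$j=p+1$, and otherwise
\[
  \lambda(i,j)=\begin{cases}
    1+\lambda(i-1,j+1)&\text{if }(i,j)\notin D,\\
    \max\big(\lambda(i-1,j),\,\lambda(i,j+1)\big)&\text{if }(i,j)\in D.
  \end{cases}
\]
The largest size of an antidiagonal avoiding $D$ in rows $1,\dots,i$ and
columns $j,\dots,p$ obeys the same recursion, because an antidiagonal has
at most one box in the union of the bottom row and left column of this
rectangle.  So that size is $\lambda(i,j)$.  Finally, $(q,1)$ is the last
box with letter $q$, whence $\lambda(q,1)=R(q,1)=r_{\delta(D)}(q,p)$.
\end{proof}

\begin{cor}\label{c:dual}
Let $w\in S_n$.  A pipe dream meets every generator of $J_w$ if and only
if it contains an element of $\RP(w)$.
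\end{cor}

\begin{proof}
By Proposition~\ref{p:longest}, $D$ meets every generator if and only if
$r_{\delta(D)}(q,p)\leq r_w(q,p)$ for all $q,p\in[n]$.  This holds for
$D\in\RP(w)$, and meeting every generator is inherited by supersets.
Conversely, suppose these inequalities hold.  They then hold for all
$q,p\in[2n]$, since $r_w(q,p)=\min(q,p)$ when $q$ or $p$ exceeds~$n$.  As
$D$ contains a reduced word for $\delta(D)$, it contains one for $w$
by~(F1).
\end{proof}

\section{The initial ideal}\label{s:initial}

Use the numbering of the boxes to list the entries of $Z$ as
$z_1,\dots,z_{n^2}$.  The lexicographic order of Theorem~\ref{t:point} is
then antidiagonal, since the largest variable in any square submatrix is
its southwest corner.

\begin{lemma}\label{l:square}
$M_{Q_\square}(Z)=\begin{pmatrix}Z&1\\1&0\end{pmatrix}$, with blocks of
size $n\times n$.
\end{lemma}

\begin{proof}
Left multiplication by $M_a(t)$ moves row $a+1$ above row $a$ and adds to
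it $t$ times that row.  Begin with the rows $e_1,\dots,e_{2n}$ of the
identity.  The factors from row $i$ of the grid carry $e_{n+i}$ upward
past $e_n,\dots,e_1$, leaving $e_{n+i}+\sum_jz_{ij}e_j$ in position~$i$.
\end{proof}

\begin{thm}\label{t:initial}
The ideal $I_w$ is prime and consists of all polynomials vanishing on
$Bw^TB_+$.  It equals $I(\ol X_w)$, and $\IN(I_w)=J_w$ for every
antidiagonal term order.
\end{thm}

\begin{proof}
Let $P_w\subseteq\kk[\zz]$ be the ideal of polynomials vanishing on
$Bw^TB_+$.  It is prime because $B\times B_+$ is irreducible, and
$I_w\subseteq I(\ol X_w)\subseteq P_w$ by \eqref{eq:corner}.  Work first
with the lexicographic order.

Let $f\neq0$ have initial term outside $J_w$.  The boxes whose variables
do not divide $\IN(f)$ meet every generator of $J_w$, so by
Corollary~\ref{c:dual} they include some $D\in\RP(w)$.
Theorem~\ref{t:point} and Lemma~\ref{l:square} give an $n\times n$ matrix
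$C$ with $f(C)\neq0$ and
\[
  \begin{pmatrix}C&1\\1&0\end{pmatrix}\in
  B\begin{pmatrix}w^T&0\\0&1\end{pmatrix}B_+.
\]
Taking northwest $n\times n$ corners yields $C\in Bw^TB_+$ by
\eqref{eq:corner}, so $f\notin P_w$.  This proves the last containment in
\eqref{eq:chain}.  Therefore $\IN(I_w)=\IN(P_w)=J_w$, and $I_w=P_w$
by~(F2).

For any other antidiagonal term order, $\IN(I_w)$ contains $J_w$ and has
the same Hilbert series by (F2), so the two are equal.
\end{proof}

\section{Shellability}\label{s:shell}

A \bem{shelling} of a pure complex is an ordering of its facets with the
following property: whenever $F'$ precedes $F$, there is a facet $F''$
preceding $F$ such that $F\minus F''$ is a single vertex not in~$F'$.  We
state the condition in terms of complements.

\begin{lemma}\label{l:shell}
For every word $Q$ and permutation $w$, the set $\mathcal R(Q,w)$ can be
ordered so that whenever $D'$ precedes $D$, there is a $D''$ preceding $D$
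for which $D''\minus D$ is a single element of~$D'$.
\end{lemma}

\begin{proof}
Use induction on the length $m$ of $Q$, the case $m=0$ being trivial.
Write $Q=(Q',a)$.  Sets containing $m$ occur only if
$\ell(ws_a)<\ell(w)$, and then they are the sets $E\cup\{m\}$ with
$E\in\mathcal R(Q',ws_a)$.  The remaining sets form $\mathcal R(Q',w)$.
List those containing $m$ first, and order each group by induction.

It remains to treat the case $m\in D'$ and $m\notin D$.  Here
$w(a)>w(a+1)$, so $r_w\leq r_{ws_a}$, and by (F1) the set $D$ contains
some $E\in\mathcal R(Q',ws_a)$.  Take $D''=E\cup\{m\}$.
\end{proof}

\section{Exchanging two rows}\label{s:rows}

\begin{prop}\label{p:demazure}
If $\ell(ws_i)<\ell(w)$, then $\KK_{ws_i}=\ol\partial_i\KK_w$.
\end{prop}

\begin{proof}
Put $v=ws_i$, so that $v(i)<v(i+1)$, and let $\rho(p)=r_v(i-1,p)$.  The
functions $r_v$ and $r_w$ agree outside row $i$, and
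\[
\begin{array}{c|ccc}
 &r_w(i,p)&r_v(i,p)&r_v(i+1,p)\\\hline
 p<v(i)&\rho(p)&\rho(p)&\rho(p)\\
 v(i)\leq p<v(i+1)&\rho(p)&\rho(p)+1&\rho(p)+1\\
 v(i+1)\leq p&\rho(p)+1&\rho(p)+1&\rho(p)+2.
\end{array}
\]
Let $\sigma$ be the automorphism of $\kk[\zz]$ exchanging rows $i$ and
$i+1$ of~$Z$.  By the table, each rank condition for $\ol X_v$ in row $i$
follows from one in row $i-1$ or row $i+1$.  The conditions outside row
$i$ are unaffected by the exchange, so it preserves $\ol X_v$.  By
Theorem~\ref{t:initial}, $\sigma$ therefore acts on the domain
$\kk[\zz]/I_v$.

The table also gives $I_w=I_v+\langle\Delta_1,\dots,\Delta_t\rangle$,
where each $\Delta_k\notin I_v$ is a minor of size $\rho(p)+1$ in
$Z_{i\times p}$ for some $p$ with $v(i)\leq p<v(i+1)$.  Each $\Delta_k$
uses row $i$, since otherwise it would lie in $I_v$.  Moreover $t\geq1$,
since $v^T\notin\ol X_w$.

Let $A\in Bv^TB_+$, and look at its first $v(i+1)-1$ columns.  There, rows
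$i$ and $i+1$ together raise the rank of the first $i-1$ rows by only one.
So some combination $\alpha(\text{row }i)+\beta(\text{row }i+1)$ with
$(\alpha,\beta)\neq(0,0)$ lies in the span of those rows.  Substituting
this combination for row $i$ leaves the northwest $i\times p$ corner with
rank $\rho(p)$ for every $p<v(i+1)$.  Thus
$\alpha\Delta_k(A)+\beta(\sigma\Delta_k)(A)=0$ for all $k$ at once.  It
follows that $(\sigma\Delta_1)\Delta_k-\Delta_1(\sigma\Delta_k)$ vanishes
on $Bv^TB_+$, and hence lies in $I_v$ by Theorem~\ref{t:initial}.  In
$\kk[\zz]/I_v$ we obtain the equality of ideals
\[
  (\sigma\Delta_1)\cdot(I_w/I_v)\ =\ \Delta_1\cdot(\sigma I_w/I_v).
\]
Both multipliers are nonzero elements of a domain, and the weight of
$\sigma\Delta_1$ is $x_{i+1}/x_i$ times that of~$\Delta_1$.  Take Hilbert
series and clear the denominator, which is symmetric in~$\xx$.  The result
is
\[
  x_{i+1}(\KK_v-\KK_w)=x_i(\KK_v-s_i\KK_w),
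\]
which says that $\KK_v=\ol\partial_i\KK_w$.
\end{proof}

\section{Reversing mitosis}\label{s:parent}

\begin{lemma}\label{l:offspring}
For any pipe dream $D$ and any $p\in\JJ_i(D)$, we have
$\pi(D_p(i))=\pi(D)s_i$ and $|D_p(i)|=|D|-1$.
\end{lemma}

\begin{proof}
The second claim is clear.  Let $j_1<\dots<j_k=p$ be the elements of
$\JJ_i(D)$ up to $p$, and consider the first $p$ columns of rows $i$ and
$i+1$.  In this rectangle the elbows of $D$ are at
$(i+1,j_1),\dots,(i+1,j_k)$, while those of $D_p(i)$ are at
$(i,j_1),\dots,(i,j_k)$ and $(i+1,p)$.  In both tilings, the pipe entering
from below in column $j_l$ leaves at the top of column $j_{l+1}$ if $l<k$,
and at the east end of row $i+1$ if $l=k$.  The other pipes from below go
straight up.  The pipe entering row $i$ leaves to the east in $D$ and at
the top of column $j_1$ in $D_p(i)$.  So the two pipes from the west trade
exits, and nothing else changes.
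\end{proof}

\begin{lemma}\label{l:parent}
If $v(i)<v(i+1)$ and $E\in\RP(v)$, then $E=D_p(i)$ for exactly one pair
consisting of a pipe dream $D$ and a column $p\in\JJ_i(D)$.
\end{lemma}

\begin{proof}
The column $p$ must be that of the leftmost elbow in row $i+1$ of~$E$.
The pipe entering row $i+1$ runs straight to this elbow and turns north.
If $(i,p)$ were a cross, that pipe would cross a second one traveling
along row~$i$.  The second pipe cannot be the one entering row $i$,
because $v(i)<v(i+1)$ and $E$ is reduced.  So it reached row $i$ from
below in a column $j<p$, and already crossed the first pipe at $(i+1,j)$.
This also contradicts reducedness, so $(i,p)\notin E$.

Now $D$ must be obtained from $E$ by adding $(i,p)$ and moving $(i+1,j)$
up to $(i,j)$ for each $j<p$ with $(i,j)\notin E$.  This $D$ does satisfy
$p\in\JJ_i(D)$ and $D_p(i)=E$.
\end{proof}

\section{Proof of Theorems~\ref{t:A}, \ref{t:B}, and~\ref{t:C}}\label{s:end}

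The Gr\"obner basis statement of Theorem~\ref{t:B} is part of
Theorem~\ref{t:initial}.  By Corollary~\ref{c:dual}, the complements of
the faces of $\LL_w$ are the pipe dreams containing an element of
$\RP(w)$.  The elements of $\RP(w)$ all have size $\ell(w)$, so they are
exactly the complements of the facets, and $\LL_w$ is pure.
Lemma~\ref{l:shell} for the square word gives a shelling, and (F3)
completes the proof of Theorem~\ref{t:B}.  In particular $\RP(w_0)$ is
nonempty.  Since $|D_0|=\ell(w_0)$, it equals $\{D_0\}$.

The first sentence of Theorem~\ref{t:A} is also part of
Theorem~\ref{t:initial}.  By the previous paragraph, $J_{w_0}$ is
generated by the variables in $D_0$, so $\KK_{w_0}=\GG_{w_0}$.
Proposition~\ref{p:demazure} then gives $\KK_w=\GG_w$ for all $w$, and
setting $\yy=\one$ gives the $\ZZ^n$-graded version.

For the multidegrees, put $\widetilde\KK_w=\KK_w(\one-\xx,\one-\yy)$.
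Under this substitution the factor $1-x_i/y_j$ becomes
$(x_i-y_j)/(1-y_j)$, and Proposition~\ref{p:demazure} becomes
$\widetilde\KK_{ws_i}=\partial_i\big((1-x_{i+1})\widetilde\KK_w\big)$.
Downward induction on length shows that $\Sch_w$ is homogeneous of degree
$\ell(w)$ and that
\[
  \widetilde\KK_w=\Sch_w(\xx,\yy)+(\text{terms of degree}>\ell(w)).
\]
For the identity permutation $I_w=0$, so $\Sch_w=1$.  Every $\Sch_w$ is
carried to this one by divided differences, and is therefore nonzero, even
at $\yy=\mathbf 0$.  This identifies the multidegrees in both gradings and
proves Theorem~\ref{t:A}.

Finally, suppose $\ell(ws_i)<\ell(w)$.  By Lemma~\ref{l:offspring}, a pipe
dream $D_p(i)$ lies in $\RP(ws_i)$ if and only if $D$ lies in $\RP(w)$.
By Lemma~\ref{l:parent}, every element of $\RP(ws_i)$ has this form in
exactly one way.  This is the first statement of Theorem~\ref{t:C}, and
the second follows by iterating it from $\RP(w_0)=\{D_0\}$.\qed

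\end{document}
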